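# Neutrino-induced meson productions with a convergent expansion in $Q^2$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Models of neutrino-induced meson production, including the dynamical coupled-channels (DCC) model, assume a functional form for the $Q^2$ dependence of the current. We replace this assumption by a theorem. From locality and the hadron spectrum we prove that, at fixed hadronic mass $W$, the vector and axial amplitudes for all final states are analytic in the Nachtmann variable $x$ inside the ellipse $|x|+|1-x|<1+m_\pi/m_N$, apart from real cuts. Its foci are $Q^2=0$ and $Q^2=\infty$, and it is the largest $W$-independent ellipse that these inputs allow. We derive a polynomial expansion of the current that obeys coupled-channels unitarity, vector current conservation (CVC) and the Partially Conserved Axial Current (PCAC) relation exactly at every order. It converges geometrically for single-pion, double-pion and all other channels at once. For $W\le2$ GeV and $Q^2\le3$ GeV$^2$, the error of the axial current at order $N$ is $O(1.8^{-N})$. The prefactor is not computed, and no data are fitted.

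**Keywords:** neutrino-nucleon interactions, meson production, axial current, analyticity

## 1. Introduction

Long-baseline oscillation experiments record many events in which the neutrino produces mesons. Their analysis needs the elementary amplitudes on a nucleon, together with an understanding of the error made in parametrizing them. We consider these amplitudes mainly in the resonance region, $W\lesssim2$ GeV.

The DCC model of Nakamura, Kamano and Sato [1,2] treats the $\pi N$, $\pi\pi N$, $\eta N$, $K\Lambda$ and $K\Sigma$ channels in a unitary way, and ties the axial current to the $\pi N$ interaction through PCAC. More recently, Kabirnezhad has made a global single-pion fit with meson-dominance form factors [3]. Hooft et al. have imposed Watson's theorem on the vector multipoles of the Ghent model [4]. Three problems remain.

First, all these models prescribe the form of the $Q^2$ dependence. In Refs. [1,2] every axial coupling carries the same dipole, and Ref. [1] identifies the need for such an ansatz as a limitation common to all models. Second, the PCAC relation holds at $Q^2=-m_\pi^2$, and Refs. [1,2] carry it to $Q^2=0$ by an approximation. Third, the $z$ expansion that replaced the dipole in quasi-elastic scattering [5] cannot simply be borrowed. It assumes analyticity in the cut $Q^2$ plane, whereas meson-production amplitudes have singularities at complex $Q^2$. Such singularities are known from dispersive studies of resonance transitions [6].

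We address these problems by proving an explicit domain of analyticity for the full amplitudes, valid for every final state. We then build on it a representation of the current with a guaranteed rate of convergence. The strong $S$ matrix and the $\pi N$ amplitudes enter as input and can be taken from a DCC analysis.

The proof is an analytic completion of the Jost–Lehmann–Dyson type [7]. That method gave Lehmann's ellipse in the scattering angle [8] and the results of Oehme and Taylor on vertex functions and electroproduction [9]. Our domain could in principle be extracted from it, but we give a direct proof. Expansions at fixed hadronic mass whose coefficients obey a unitarity relation have been used for semileptonic $B$ decays, with an assumed analytic structure [10]. To our knowledge, the ellipse in the Nachtmann variable and the resulting multichannel expansion are new.

## 2. Formalism

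We work in isospin-symmetric QCD without electromagnetism, and write

$$m=m_N,\qquad M=m+m_\pi,\qquad \epsilon=m_\pi/m .$$

We make the standard assumptions of local field theory:

1. The currents and a nucleon interpolating field $\bar\psi$ are local, covariant, tempered fields.
2. The state $\bar\psi|0\rangle$ contains the nucleon and a continuum starting at mass $M$. For the vector current the spectrum starts at $2m_\pi$. For the axial current it consists of the pion and a continuum starting at $3m_\pi$.
3. The theory is asymptotically complete and invariant under time reversal.

### 2.1 Matrix elements of non-pole currents

The charged current is $V^\mu-A^\mu$, with isospin indices suppressed. Define

$$A^\mu_{\rm NP}=A^\mu+m_\pi^{-2}\,\partial^\mu\partial_\nu A^\nu . \tag{1}$$

This field is local. It does not connect the vacuum to one pion, because $\langle0|A^\mu|\pi(k)\rangle=if_\pi k^\mu$ and $k^2=m_\pi^2$. For matrix elements with momentum transfer $q$ and $Q^2=-q^2$, Eq. (1) gives

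$$A^\mu=A^\mu_{\rm NP}+\frac{q^\mu D}{m_\pi^2+Q^2},\qquad D\equiv q\cdot A_{\rm NP}. \tag{2}$$

This is the usual separation of the pion pole, here as an identity for the full amplitude.

With $\pi=\partial\cdot A/(f_\pi m_\pi^2)$ as the pion field, one has $\partial\cdot A_{\rm NP}=f_\pi(\Box+m_\pi^2)\pi$. The reduction formula [11] then gives the exact PCAC relation for every final state $f$:

$$D\big|_{Q^2=-m_\pi^2}=D_\pi\equiv if_\pi\langle f|\hat T|\pi N\rangle . \tag{3}$$

Here $\hat T$ is the strong transition operator. Below, $J$ denotes either $V$, with threshold $M_J=2m_\pi$, or $A_{\rm NP}$, with $M_J=3m_\pi$.

### 2.2 Kinematics and coupled-channels unitarity

Let the final hadrons have total momentum $P=(W,\mathbf 0)$ with $W>M$. Let the initial nucleon have momentum $p$ along the third axis, so that $q=P-p$. With $p^\pm=p^0\pm p^3$, we parametrize the mass shell by

$$p^+=\frac{W}{1-x},\qquad p^-=\frac{m^2(1-x)}{W},\qquad Q^2=x\left[\frac{W^2}{1-x}-m^2\right]. \tag{4}$$

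Then $x$ is the Nachtmann variable [12],

$$x=\frac{2Q^2}{b+\sqrt{b^2+4m^2Q^2}},\qquad b=W^2-m^2+Q^2 . \tag{5}$$

The range $0\le Q^2<\infty$ corresponds to $0\le x<1$. We denote by $x_\pi$ and $x_J$ the negative values of Eq. (5) at $Q^2=-m_\pi^2$ and $Q^2=-M_J^2$. If $W<m+M_J$, we set $x_J=-\infty$.

For a given current component and nucleon spin $s$, we collect all channels into one vector,

$$\Phi(x)=\big\{\langle f^{(-)}|J(0)|N(p,s)\rangle\big\}_f,\qquad \|\Phi\|^2=\sum_f\delta^4(P_f-P)\,|\Phi_f|^2 . \tag{6}$$

The sum includes all multiplicities and their phase-space integrals. We use the components $J^\pm=J^0\pm J^3$ and $J^{R,L}=J^1\pm iJ^2$.

Let $K$ be time reversal combined with a rotation by $\pi$ about the second axis. It is antiunitary and satisfies $K^2=1$. It commutes with these four components and with boosts along the third axis. The phases can therefore be chosen so that $K$ leaves $|N(p,s)\rangle$ invariant for all $x$.

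Choose a channel basis with $K|f^{(-)}\rangle=|f^{(+)}\rangle$. Then $\langle f^{(+)}|J|N\rangle=\Phi_f^*$, and inserting a complete set of states gives the multichannel Watson relation [13],

$$\Phi(x)=S\,\Phi(x)^*\qquad(x\ \text{real}). \tag{7}$$

In this basis $S$ is unitary and symmetric, so $S=e^{2i\Delta}$ with $\Delta$ real and symmetric. Equation (7) says exactly that $e^{-i\Delta}\Phi$ is real.

## 3. Analysis of the $Q^2$ dependence

**Theorem 1.** *For almost every $W>M$, the vector $\Phi(x)$ extends holomorphically, in the norm (6), to*

$$\mathcal D=\big\{x:\ |x|+|1-x|<1+\epsilon\big\}\setminus\big((-\infty,x_J]\cup[1,\infty)\big). \tag{8}$$

*Its supremum over a compact subset of $\mathcal D$ is locally square integrable in $W$.*

The words "almost every" only reflect that amplitudes are defined through wave packets in $W$. We use two published results.

- *Edge-of-the-wedge theorem* [14]. Two functions holomorphic in opposite wedges, with equal distributional boundary values on an open real set, have a common holomorphic extension to a complex neighborhood of that set. The neighborhood depends only on the domains.
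- *Bochner's tube theorem* [15]. A function holomorphic in $\mathbb R^n+iB$, with $B$ open and connected, extends to the tube over the convex hull of $B$.

Both hold for functions with values in a Hilbert space. One applies them to scalar products, and uses that the extension is locally bounded by the supremum over a fixed compact subset of the original domain.

### 3.1 Consequences of locality

Let $C(y)$ be the component of $[J(0),\bar\psi(y)]|0\rangle$ with total momentum $P$. It vanishes for spacelike $y$. Take a smooth function $h$ with $h=1$ on $(-\infty,-1]$ and $h=0$ on $[1,\infty)$, and define

$$\begin{aligned}
F_+(p)&=(p^2-m^2)\int d^4y\,e^{-ipy}\,h(y^0)\,C(y),\\
F_-(p)&=(p^2-m^2)\int d^4y\,e^{-ipy}\,[h(y^0)-1]\,C(y).
\end{aligned} \tag{9}$$

The integrands are supported in translates of the backward and forward light cones, respectively. Hence $F_+$ is holomorphic for ${\rm Im}\,p$ in the forward cone, and $F_-$ for ${\rm Im}\,p$ in the backward cone.

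For real $p$, the difference $F_+-F_-$ equals $(p^2-m^2)\tilde C(p)$. We insert intermediate states in the two terms of the commutator. The nucleon contribution is removed by the factor $p^2-m^2$, so the difference vanishes on

$$R=\{p:\ p\notin\mathcal V_M,\ \ P-p\notin\mathcal V_{M_J}\},\qquad \mathcal V_\mu=\{k:\ k^2\ge\mu^2,\ k^0>0\}. \tag{10}$$

By the edge-of-the-wedge theorem, $F_\pm$ define one function $F$, holomorphic in both tubes and near $R$.

Near a positive-energy mass-shell point of $R$, only the nucleon contributes to $\tilde C$. With $\bar\psi$ suitably normalized,

$$\tilde C=2\pi\delta(p^2-m^2)\sum_sJ(0)|N(p,s)\rangle\,\bar u_s(p).$$

Multiplication by $h$ turns $2\pi\delta(p^2-m^2)$ into a pole $i/(p^2-m^2)$. Everything else is smooth in $p^0$ there and is removed by the prefactor in Eq. (9). We thus obtain the reduction formula

$$\Phi(x)=F(p)\,u_s(p)/(2im). \tag{11}$$

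The spinor $u_s$ is a linear combination of $(1-x)^{\pm1/2}$, so it is holomorphic off $[1,\infty)$. It remains to continue $F$ along the mass shell.

We set $p_\perp=0$ and introduce

$$\xi=p^+/W,\qquad \eta=Wp^- .$$

If $\xi>1$, then $q^+<0$ and $q\notin\mathcal V_{M_J}$. Therefore $F(\xi,\eta)$ is holomorphic

- when ${\rm Im}\,\xi$ and ${\rm Im}\,\eta$ have the same sign, and
- near the real points with $\xi>1$ and $\xi\eta<M^2$.

Neither condition involves $W$.

The projection on a sharp $P$ is justified as follows. The vector $\int d^4z\,g(z)[J(z),\bar\psi(z+y)]|0\rangle$, with $\tilde g$ supported near a given $P$, is a tempered distribution in $y$ that vanishes for spacelike $y$. The argument above makes $F$ holomorphic with values in $L^2(d^4P)$, with $R$ replaced by its intersection over the support of $\tilde g$.

By the mean-value inequality, such a function is holomorphic for almost every $P$, and its supremum over a compact set is square integrable in $P$. We may thus refer $p$ and all Lorentz indices to the rest frame of each $P$, and carry out the remaining steps in this $L^2$ space. On the mass shell the result is covariant and depends on $P$ only through $W$. This also gives the last statement of the theorem.

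### 3.2 Analytic completion

Fix $0<t<1$. The real rectangle $1<\xi<1/t$, $\eta<M^2t$ lies in the region just described. The maps

$$\zeta_1=\frac{\xi-1}{1-t\xi},\qquad \zeta_2=\frac1{M^2t-\eta} \tag{12}$$

preserve the upper half-plane and send the rectangle onto the positive quadrant.

Put $\theta_j=\arg\zeta_j$ and use $\log\zeta_1,\log\zeta_2$ as variables. Then $F$ is holomorphic in the tubes over the squares $(0,\pi)^2$ and $(-\pi,0)^2$ of the $(\theta_1,\theta_2)$ plane, and near every real point.

This configuration is invariant under real translations. The edge-of-the-wedge theorem therefore supplies a neighborhood of the same size at every real point, that is, a tube $|\theta_1|,|\theta_2|<\theta_0$. The three tubes form a connected tube, and Bochner's theorem extends $F$ to

$$|\theta_1|<\pi,\qquad|\theta_2|<\pi,\qquad|\theta_1-\theta_2|<\pi . \tag{13}$$

On the mass shell, write $w=1-x$ and $\lambda=(1+\epsilon)^2$. Then $\xi=1/w$ and $\eta=m^2w$, and

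$$\frac{\zeta_1}{m^2\zeta_2}=\frac{(1-w)(\lambda t-w)}{w-t}=w-1-(\lambda-1)t+\frac{(\lambda-1)\,t(1-t)}{w-t}. \tag{14}$$

For ${\rm Im}\,w>0$ we have $-\pi<\theta_1<0<\theta_2<\pi$. Condition (13) is then equivalent to ${\rm Im}(\zeta_1/\zeta_2)<0$, which by Eq. (14) reads

$$|w-t|^2<(\lambda-1)\,t(1-t). \tag{15}$$

The same condition results for ${\rm Im}\,w<0$.

The disc (15) contains the physical segment $t<w<\min(1,\lambda t)$, on which $\theta_1=\theta_2=0$. Hence $\Phi$ continues from this segment into the upper and lower halves of the disc.

Using $|w-t|^2+t(1-t)=(1-t)|w|^2+t|1-w|^2$, we rewrite Eq. (15) as

$$\frac{|w|^2}{t}+\frac{|1-w|^2}{1-t}<\lambda . \tag{16}$$

The infimum of the left side over $t$ is $(|w|+|1-w|)^2$. The union of the discs is therefore exactly the ellipse in Eq. (8).

It remains to show that the continuations fit together. Let $L$ be the real interval $\max(x_J,-\epsilon/2)<x<1$. On $L$ we have $q^2<M_J^2$, so $p\in R$. Thus $\Phi$ is holomorphic on a neighborhood $U$ of $L$, which we take to be a union of vertical segments centered on $L$.

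The intersection of $U$ with an upper half-disc is connected and borders on the physical segment of that disc. The continuation into the half-disc therefore agrees with $\Phi$ on this intersection.

If two upper half-discs meet, their diameters and $L$ are three pairwise intersecting open intervals, so they share a point. Near that point both continuations equal $\Phi$. They then agree on the whole intersection of the half-discs, which is convex. The lower half-plane is treated in the same way. This gives a single-valued function on $\mathcal D$ and proves Theorem 1. ∎

### 3.3 Optimality and complex singularities

Let $w_0$ be a non-real point on the boundary of the ellipse, and let $0<\beta\le1$. Consider

$$F_0(p)=\frac1{(p-a)^2-\kappa^2},\qquad a^+=\beta W,\quad a^-=\frac{m^2|w_0|^2}{\beta W},\quad a_\perp=0,\quad \kappa=m|1-w_0| . \tag{17}$$

This function is holomorphic in both tubes. Since $\sqrt{a^2}+\kappa=M$, its real poles with $p^0>a^0$ lie in $\mathcal V_M$. Those with $p^0<a^0$ lie in $P-\mathcal V_{M_J}$, provided that $P-a$ is in the closed forward cone and

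$$\sqrt{(P-a)^2}+\kappa\ge M_J .$$

Under these conditions $F_0$ has all the analyticity established in Sec. 3.1. On the mass shell,

$$F_0=-\frac{\beta w}{m^2(\beta w-w_0)(\beta w-w_0^*)},$$

which has a pole at $w=w_0/\beta$.

If $\kappa\ge M_J$, the value $\beta=1$ is allowed. The boundary arc $|x|\ge M_J/m$ thus cannot be crossed at any $W$. For the other boundary points, $(P-a)^2=(1-\beta)(W^2-m^2|w_0|^2/\beta)$ shows that $1-\beta=O(W^{-2})$ is allowed. No part of the ellipse can therefore be crossed uniformly in $W$ using these inputs alone.

Tree-level pion exchange has the form (17), with $a$ the momentum of a collinear final nucleon and $\kappa=m_\pi$. It occurs in the vector current for $\pi N$ production and in the axial current for $\pi\pi N$ production.

For $\pi N$ at $W=1.7$ GeV one finds $\beta=0.99$. The poles lie at $x\simeq\pm0.15i$, while the ellipse crosses the imaginary axis at $\pm0.14i$. In terms of $Q^2$ they lie at $(-0.06\pm0.29i)$ GeV$^2$, and they become logarithmic branch points in the multipoles. These points are inside the unit disc of any $z$ variable built on the timelike cut. The $z$-expansion coefficients of this term are consequently unbounded.

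## 4. Results for neutrino reactions

We first solve the conservation laws. Since $q\cdot J=(q^+J^-+q^-J^+)/2$, CVC and Eqs. (2) and (3) give

$$V^+=-\frac{q^+}{q^-}V^-,\qquad A_{\rm NP}^+=\frac{2D-q^+A_{\rm NP}^-}{q^-},\qquad D=D_\pi+(x-x_\pi)\,G . \tag{18}$$

The last equation defines $G$. Here

$$q^+=-\frac{Wx}{1-x},\qquad q^-=W-\frac{m^2(1-x)}{W}.$$

The factor $q^-$ has no zero in $\mathcal D$, because $|1-x|<M/m<W/m$ there.

The function $G$ is holomorphic in $\mathcal D$. If $x_\pi\in\mathcal D$, its apparent pole is removed by Eq. (3), and otherwise there is no pole. The current is thus fixed by seven holomorphic vectors,

$$\Phi_i\in\{V^-,\ V^R,\ V^L,\ A_{\rm NP}^-,\ A_{\rm NP}^R,\ A_{\rm NP}^L,\ G\},$$

on which CVC and PCAC place no further condition.

Choose a range $0\le Q^2\le Q^2_{\max}$, let $X=x(Q^2_{\max})$, and define

$$\delta=\min\Big\{\frac\epsilon2,\ |x_J|,\ 1-X\Big\},\qquad \rho_*=\frac{\sqrt{X+\delta}+\sqrt\delta}{\sqrt{X+\delta}-\sqrt\delta}. \tag{19}$$

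**Theorem 2.** *For almost every $W>M$ there are real channel vectors $b_{i,n}(W)$ such that, for $0\le x\le X$,*

$$\Phi_i(x)=e^{i\Delta(W)}\sum_{n=0}^\infty b_{i,n}(W)\,T_n\!\Big(\frac{2x}{X}-1\Big), \tag{20}$$

*where $T_n$ are the Chebyshev polynomials. For each $1<\rho<\rho_*$ there is a finite $B(W)$, common to all channels, such that the series truncated at $n=N$ obeys*

$$\|b_{i,n}\|\le2B\rho^{-n},\qquad\|\Phi_i-\Phi_i^{(N)}\|\le\frac{2B\rho^{-N}}{\rho-1}. \tag{21}$$

*For every $N$, the current built from $\Phi_i^{(N)}$ by Eqs. (2) and (18) satisfies unitarity (7), CVC and the PCAC relation (3) exactly.*

*Proof.* Put $2x/X-1=(y+1/y)/2$. The annulus $1/\rho\le|y|\le\rho$ maps onto the closed ellipse

$$E_\rho:\quad |x|+|X-x|\le X(\rho+1/\rho)/2 .$$

Equation (19) gives $X(\rho_*+1/\rho_*)/2=X+2\delta$. On $E_\rho$ we therefore have

$$|x|+|1-x|\le|x|+|X-x|+1-X<1+2\delta\le1+\epsilon .$$

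The real points of $E_\rho$ lie in $(-\delta,X+\delta)$ and avoid both cuts. Hence $E_\rho\subset\mathcal D$.

Let $B$ be the maximum of the $\|\Phi_i\|$ on $E_\rho$. The Laurent series in $y$ is symmetric under $y\to1/y$, so it is a Chebyshev series. Cauchy's estimate and a geometric sum give Eq. (21), as in Bernstein's classical argument [16].

Each coefficient is an integral of $\Phi_i(x)$ over real $x$ with a real weight. It therefore obeys Eq. (7), and $b_{i,n}$ is real. The vector $D_\pi$ obeys Eq. (7) as well, being the value of $D$ at a real point. The kinematic factors in Eqs. (2) and (18) are real, so the truncated current obeys Eq. (7). CVC and PCAC hold by Eq. (18). ∎

The same bound controls cross sections. Let $\sigma=d\sigma/dW dQ^2$ be restricted to any set of final states, such as one $\pi\pi N$ charge channel or one bin of pion angles. Then $\sqrt\sigma$ is a norm of the projected amplitude contracted with the lepton current. The triangle inequality gives

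$$\big|\sqrt\sigma-\sqrt{\sigma^{(N)}}\big|\le c\,\frac{B\rho^{-N}}{\rho-1}. \tag{22}$$

Here $\rho$ is below both the vector and the axial $\rho_*$, and $c$ is a kinematic factor independent of $N$ and of the set of final states.

By Theorem 1, $B(W)$ is locally square integrable. For $G$ this follows from the maximum principle on a slightly larger ellipse whose boundary avoids $x_\pi$. Geometric convergence therefore survives integration over any closed interval of $W$ above threshold.

Table I evaluates Eq. (19) with $m=0.939$ GeV and $m_\pi=0.138$ GeV.

**Table I.** Guaranteed convergence factors $\rho_*$.

| $W$ (GeV) | Axial, $Q^2\le1$ GeV$^2$ | Vector, $Q^2\le1$ GeV$^2$ | Axial, $Q^2\le3$ GeV$^2$ | Vector, $Q^2\le3$ GeV$^2$ |
|---|---|---|---|---|
| 1.232 | 2.14 | 2.14 | 1.89 | 1.89 |
| 1.5 | 2.37 | 2.21 | 1.97 | 1.87 |
| 1.7 | 2.57 | 2.04 | 2.05 | 1.71 |
| 2.0 | 2.65 | 1.91 | 2.02 | 1.59 |

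For the axial current, $\rho_*>1.8$ throughout the region $W\le2$ GeV, $Q^2\le3$ GeV$^2$ of Ref. [1]. Below $W=1.85$ GeV one has $\delta=\epsilon/2$ and $X\le0.76$, which gives $\rho_*\ge1.84$. From there to 2 GeV one has $\delta\ge0.059$ and $X\le0.51$, which gives $\rho_*>1.9$. These are lower bounds, and the actual convergence may be faster.

We next compare with the DCC construction. At $Q^2=0$, Eq. (18) gives

$$A_{\rm NP}^+=\frac{2}{q^-}\big[D_\pi-x_\pi G(0)\big].$$

The first term is Adler's relation [17]. The second is the correction to it that is lost when the amplitude at $Q^2=0$ is identified with that at the pion pole. It is now part of the convergent series.

Equation (20) also shows how far the interference between resonant and non-resonant amplitudes is fixed. Any finite set of real $b_{i,n}$ gives a current that satisfies Theorem 1, unitarity, CVC and PCAC. These constraints alone determine $D_\pi$ and leave the transverse axial amplitudes free. The unique pattern of Refs. [1,2] therefore relies also on their choice of couplings and form factors. A fit with Eq. (20) can test that choice order by order without giving up unitarity.

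The prediction can be checked with electron data. For any projector $\Pi$ on final states, the hadron tensor $\langle\Phi^\nu(x^*),\Pi\,\Phi^\mu(x)\rangle$ is holomorphic in $\mathcal D$. Its Chebyshev coefficients at fixed $W$ must therefore also fall as $O(\rho^{-n})$.

## 5. Summary

We have proved that, at fixed $W$, the vector and non-pole axial amplitudes for all meson-production channels are analytic in a slit ellipse in the Nachtmann variable. The ellipse depends only on $m_\pi/m_N$. It cannot be enlarged uniformly in $W$ from locality and the thresholds alone, and pion exchange nearly saturates it in the resonance region.

The resulting expansion replaces the $Q^2$ ansatz of the DCC model and its successors. It keeps coupled-channels unitarity, CVC and PCAC exact at every order. It converges geometrically, with one constant controlling single-pion, double-pion, eta and kaon production.

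The constant $B(W)$ is proved finite but is not calculated, so Eq. (22) is not yet a numerical error bar. The coefficients and their $W$ dependence must come from data, lattice QCD or a dynamical model, and errors in the strong amplitudes are a separate matter. We have made no fit. In particular, we have not addressed the deficit in $\nu_\mu p\to\mu^-\pi^+\pi^+n$ found in Ref. [1].
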